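\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,enumerate,parskip}
\usepackage[margin=1.1in]{geometry}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\GP}{\ensuremath{\mathsf{GP}}}
\newcommand{\NLS}{\ensuremath{\mathsf{NLS}}}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\E}{\mathcal{E}}
\DeclareMathOperator{\Real}{Re}
\DeclareMathOperator{\Imag}{Im}

\title{A Short Proof of Global Well-posedness for the NLS Hierarchy
with Nonzero Boundary Condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
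\maketitle

\begin{abstract}
We give a short proof of the theorem of Liao and Wegner that the flows of the
Gross--Pitaevskii hierarchy are globally well-posed for perturbations of a front
in $H^s\cap H^{s',1}$. The proof allows a larger range of $s$ and $s'$ and
rougher fronts.

Symmetry, rather than a computation of coefficients, reduces the $n$-th flow to a
scalar dispersive equation whose nonlinearity loses $n-2$ derivatives. This is
one less than local smoothing can recover, and the weaker smoothing estimate that
we need follows from the Hausdorff--Young inequality. No maximal function
estimate or scattering theory is used. The polynomial Hamiltonians provide the
global bounds.
\end{abstract}

\noindent{\sl Keywords:} NLS hierarchy, Gross--Pitaevskii equation, global
well-posedness, local smoothing\\
{\sl AMS Subject Classification (2020):} 35Q55, 35G25, 37K10

\tableofcontents

\section{Introduction}

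The Gross--Pitaevskii equation
\begin{equation}\tag{\GP}
 iq_t+q_{xx}=2q(|q|^2-1),\qquad q:\R\times\R\to\mathbb{C},
\end{equation}
is the defocusing cubic nonlinear Schr\"odinger equation (\NLS) in a rotating
frame. The frame is chosen to fit the boundary condition
\begin{equation}\tag{$\mathsf{NZBC}$}
 q(t,x)\to q_\pm\quad\text{as }x\to\pm\infty,\qquad |q_\pm|=1 .
\end{equation}
The equation belongs to an infinite family of commuting Hamiltonian flows.
X.~Liao and R.~Wegner \cite{LW} established global well-posedness under this
boundary condition for each flow of order $n\ge2$. The purpose of this paper is
to prove their theorem by elementary means.

\textbf{The \NLS{} and \GP{} hierarchies.}
With $D=-i\partial_x$, define polynomials in $q$, $\bar q$ and their derivatives
by
\begin{equation}\label{eq:rec}
 r_0=\bar q,\qquad r_j=Dr_{j-1}+q\sum_{a+b=j-2}r_ar_b,\qquad h_j=qr_j .
\end{equation}
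The Hamiltonians of the \NLS{} hierarchy are
$\mathcal H_j^{\NLS}=\int h_j\dd x$. (In the notation of \cite{LW},
$\sigma^{\NLS}_{j+1}=-i^jh_j$.) The \GP{} hierarchy consists of the equations
\begin{equation}\tag{$\GP_n$}\label{eq:GPn}
 iq_t=F_n(q),\qquad F_n=\frac{\delta g_n}{\delta\bar q},\qquad
 g_n=\sum_{l=0}^{\lfloor n/2\rfloor}\binom{\frac{n-1}2}{l}(-4)^l\,h_{n-2l},
\end{equation}
where $\delta/\delta\bar q=\sum_b(-D)^b\,\partial/\partial(D^b\bar q)$. The case
$n=2$ is \GP.

We take one fact about the hierarchy from the literature: on test functions, the
$\mathcal H_j^{\NLS}$ are real and Poisson commute \cite[Part One, Chapter I and
Chapter III, \S2]{FT}. Since the $g_j$ are real linear combinations of the $h_j$,
this gives
\begin{equation}\label{eq:inv}
 \Imag\int_\R g_j\dd x=0,\qquad
 \Imag\int_\R\overline{F_j(q)}\,F_k(q)\dd x=0
 \qquad\text{for all }q\in C_c^\infty(\R)\text{ and all }j,k .
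\end{equation}

\textbf{Well-posedness results.}
For \GP{} itself we refer to P.~E.~Zhidkov \cite{Zh} and to H.~Koch and X.~Liao
\cite{KL}, who also treat the third-order flow. With zero boundary condition,
the higher flows were studied by A.~Gr\"unrock \cite{Gr} and J.~Adams \cite{Ad}.
The theorem of \cite{LW} is applied to long-wave limits in \cite{We}. Recently,
S.~Kotani, Y.~Wang, J.~Xu and S.~Zhang \cite{KWXZ} used Sato--Segal--Wilson
theory to construct the flows as global group actions on classes that contain
all sufficiently smooth bounded data. Their main well-posedness theorems concern
the cubic equation.

\subsection{Main result}

Let $\jb{x}=(1+x^2)^{1/2}$. For $\sigma\in\R$ and $|a|\le1$, the weighted
Sobolev space $H^{\sigma,a}$ has the norm
\[
 \|u\|_{\sigma,a}=\|\jb{x}^a\jb{D}^\sigma u\|_{L^2}.
\]
Thus $H^{\sigma,0}=H^\sigma$, and $\|u\|_{\sigma,1}$ is equivalent to
$\|u\|_{H^\sigma}+\|xu\|_{H^\sigma}$. As in \cite{LW}, put
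\[
 E^{s,1}(q)=\||q|^2-1\|_{s-1,1}+\|q_x\|_{s-1,1}.
\]

\begin{theorem}[Global well-posedness]\label{thm:main}
Let $n\ge2$, $s$ and $s'$ be integers with
\begin{equation}\label{eq:range}
 s\ge\tfrac52n-3,\qquad n-1\le s'\le s-n+1,
\end{equation}
and write $Z=H^s\cap H^{s',1}$. Let $q_*\in H^s_{\rm loc}$ satisfy
$E^{s,1}(q_*)<\infty$.
\begin{enumerate}[(i)]
\item For each $p_0\in Z$ there is exactly one $p\in C(\R;Z)$ with $p(0)=p_0$
such that $q_*+p$ solves \eqref{eq:GPn} in the sense of distributions.
\item We have $p\in C^1(\R;H^{s-n}\cap H^{s'-n,1})$, and $ip_t=F_n(q_*+p)$ holds
in this space.
\item For every $T>0$, the map $p_0\mapsto p$ from $Z$ to $C([-T,T];Z)$ is
Lipschitz continuous on every bounded set.
\item There is $C$, depending only on $n$, $s$ and upper bounds for
$E^{s,1}(q_*)$ and $\|p_0\|_Z$, such that
\[
 \|p(t)\|_{L^\infty}+\|p_x(t)\|_{H^{s-1}}\le C,\qquad
 \|p(t)\|_{s',1}\le Ce^{C|t|}\qquad\text{for all }t\in\R .
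\]
\end{enumerate}
\end{theorem}

\begin{remark}[On the hypotheses]
Theorem \ref{thm:main} contains \cite[Theorem 1.2]{LW}. With $m=\frac{n-1}2$,
the assumptions there are $s\ge2n+m=\frac52n-\frac12$,
$\frac{s+m}2\le s'\le s-n$ and $E^{s+1-\lceil m\rceil+n,1}(q_*)<\infty$. They
imply ours. The strong formulation in \cite{LW} is written for
$(p,q_*^2\bar p,\bar p,\bar q_*^2p)$. It follows from (ii) by conjugation and
multiplication by $q_*^2$ or $\bar q_*^2$.
\end{remark}

\begin{remark}[On Lipschitz continuity]
The Lipschitz continuity in \cite{LW} comes from a contraction argument, with
constants that depend on the size of the data, as in (iii). This dependence
cannot be removed. Take $n=2$, $q_*=1$ and $0\ne\phi\in C_c^\infty$, and let
$p_\lambda$ be the solution with datum $\lambda\phi$. If the solution map were
globally Lipschitz, then $v_\lambda(\tau)=\lambda^{-1}p_\lambda(\lambda^{-2}\tau)$
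would be bounded in $H^2$, uniformly in $\lambda\ge1$ and $|\tau|\le\lambda^2T$.
It would then solve
$i\partial_\tau v_\lambda=2|v_\lambda|^2v_\lambda+O_{L^2}(\lambda^{-1})$, so by
Gr\"onwall's inequality it would converge in $L^2$ to
$\phi e^{-2i\tau|\phi|^2}$ for each $\tau$. But the $H^2$ norm of this limit is
unbounded in $\tau$.
\end{remark}

\subsection{Organization of the paper and further results}

We keep the outline of \cite{LW}: isolate the linear part, solve locally by
smoothing, and continue with conserved energies and Gr\"onwall's inequality.
Each step is carried out differently, and no result of \cite{LW} or \cite{KL} is
used.

\subsubsection{Section \ref{sec:structure}: The perturbative setting and the energies}

In \cite{LW} the linear part is found by computing, with generating functions,
all terms of the hierarchy that have at most one differentiated factor. We need
only their reality and parity, which can be read off from \eqref{eq:rec}.

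Let $H^{\infty,1}=\bigcap_\sigma H^{\sigma,1}$. This is an ideal in the algebra
$C_b^\infty$ of functions that are bounded with all their derivatives. We call
$q_*\in C_b^\infty$ a \emph{smooth front} if $(q_*)_x$ and $|q_*|^2-1$ belong to
$H^{\infty,1}$. A \emph{remainder} $N(p)$ is a finite sum of terms
\begin{equation}\label{eq:rem}
 b\prod_{i=1}^k\partial_x^{l_i}p_i,\qquad k\ge0,\quad p_i\in\{p,\bar p\},\quad
 l_i\le n-2,\quad b\in C_b^\infty,\quad b\in H^{\infty,1}\text{ if }k\le1 .
\end{equation}

\begin{proposition}[Scalar form of the equation]\label{prop:nf}
Let $n\ge2$ and $\varepsilon>0$, let $q_*$ be a smooth front, and put
$\omega=q_*^2$. There are smooth real functions $\Phi,R,S$ and remainders
$N_0,N_1,N_2$ such that
\begin{equation}\label{eq:symbols}
 \lim_{|\xi|\to\infty}\frac{|\Phi'(\xi)|}{|\xi|^{n-1}}=n,\qquad
 \|R\|_{C_b^1}\le\varepsilon,\qquad \xi R\in C_b^1,\qquad S\in C_c^\infty,
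\end{equation}
and such that the real-linear map $\B p=p+R(D)(\omega\bar p)$ satisfies
\begin{equation}\label{eq:nf}
 \B\bigl(-iF_n(q_*+p)\bigr)=-i\bigl(\Phi(D)\B p+G(p)\bigr)
 \qquad\text{for all }p\in H^n,
\end{equation}
where
\[
 G(p)=S(D)(\omega\bar p)+N_0(p)+R(D)N_1(p)+R(D)\partial_xN_2(p).
\]
\end{proposition}

The variable $q_*^2\bar p$ is taken from \cite{LW}. The map $\B$ is a
high-frequency version of the Bogoliubov transformation, which is used for \GP{}
in \cite{GNT}. Decoupling $p$ from $\bar p$ by an operator of negative order is
also familiar from derivative Schr\"odinger equations \cite{Ch}.

Section \ref{sec:structure} also shows that the polynomials $g_{2k}$ yield
coercive conserved energies. For $k\le4$ such energies are due to F.~B\'ethuel,
P.~Gravejat, J.-C.~Saut and D.~Smets \cite{BGSS}. Energies for all real
regularities above $\frac12$, which are the ones used in \cite{LW}, were built
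from the transmission coefficient in \cite{KL}. For integer regularity,
integration by parts is enough.

\subsubsection{Section \ref{sec:wp} and Appendix \ref{app}: Well-posedness}

Combining local smoothing with weights is the method of C.~E.~Kenig, G.~Ponce and
L.~Vega \cite{KPV}. Its extension in \cite{LW} rests on sharp smoothing and
maximal function estimates for general dispersion relations, proved by
oscillatory integral techniques. We work in weighted $L^2$ spaces instead, where
no maximal function appears. For a pseudodifferential approach to nonlinear
problems in such spaces, see \cite{AAC}.

The main simplification is that we recover only $n-2$ derivatives, while the
sharp gain is $n-1$. The spare derivative makes the relevant resolvent integral
absolutely convergent, and it also supplies a power of $T$ for large data. The
two tools here are classical. One is T.~Kato's passage from resolvent bounds to
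smoothing \cite{Ka,KY} (see also \cite[Section 2]{DA}). The other is the
operator norm bound for $f(x)g(D)$ (compare \cite[Theorem 4.1]{Si}). We prove
what we need of both.

\subsection{Notations and definitions}

Throughout, $n\ge2$ is fixed and
\[
 \nu=\frac{n-2}2,\qquad \gamma=\frac1{2n+2}.
\]
Implicit constants may depend on $n$, the regularity indices, the cutoff
functions and finitely many norms of the smooth front. The letter $K$ denotes an
increasing function with the same dependence. Neither depends on time.

We use two standard facts about $H^{\sigma,a}$, $|a|\le1$. Their proofs are
recalled in Appendix \ref{app:spaces}.
\begin{enumerate}[(W1)]
\item If $|\mu(\xi)|+|\mu'(\xi)|\le c\jb{\xi}^k$, then
$\|\mu(D)u\|_{\sigma-k,a}\lesssim c\|u\|_{\sigma,a}$.
\item Let $\chi\in C_c^\infty$ be real and equal to $1$ on $[0,1]$, and put
$\chi_j=\chi(\cdot-j)$. For $\sigma\ge0$,
\[
 \|u\|_{\sigma,a}^2\approx\sum_{j\in\Z}\jb{j}^{2a}\|\chi_ju\|_{H^\sigma}^2 .
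\]
In particular, multiplication by a function in $C_b^\infty$ is bounded on
$H^{\sigma,a}$.
\end{enumerate}

\section{Structure of the \texorpdfstring{\GP}{GP} hierarchy}\label{sec:structure}

\subsection{Counting derivatives}

Write $\rho=|q|^2$.

\begin{lemma}\label{lem:structure}
Let $n\ge2$. Then $g_n$ and $F_n$ are polynomials in the $D^aq$ and $D^b\bar q$
with real coefficients, and $F_n(e^{i\theta}q)=e^{i\theta}F_n(q)$ for
$\theta\in\R$. Moreover:
\begin{enumerate}[(i)]
\item In each monomial of $g_n-qD^n\bar q$ and of $F_n-(-D)^nq$, the total number
of derivatives is at most $n-2$ and has the parity of $n$.
\item The part of $F_n$ without derivatives is $0$ for odd $n$, and
$\binom{2k}k(\rho-1)^kq$ for $n=2k$.
\item The linearization of $F_n$ at a constant $c$ is
$v\mapsto P(|c|^2,D)v+c^2Q(|c|^2,D)\bar v$, where $P(\rho,\xi)$ and
$Q(\rho,\xi)$ are real polynomials. If $n$ is even, both are even in $\xi$. If
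$n$ is odd, then $Q=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
By induction, $r_j$ has integer coefficients, and each of its monomials has, for
some $a\ge0$, exactly $a$ factors of type $q$, $a+1$ factors of type $\bar q$ and
$j-2a$ derivatives. The only one with $a=0$ is $D^j\bar q$. The operator
$\delta/\delta\bar q$ removes one factor of type $\bar q$ and preserves the
number of derivatives. This proves the first assertions and (i).

For odd $n$, (ii) follows from (i). Without derivatives, \eqref{eq:rec} is the
recursion of the Catalan numbers, so the derivative-free part of $h_{2j}$ is
$\frac1{j+1}\binom{2j}j\rho^{j+1}$. That of $\delta h_{2j}/\delta\bar q$ is
therefore $\binom{2j}j\rho^jq=4^j\binom{j-1/2}j\rho^jq$. Now sum over $j$ using
$\binom{k-1/2}{k-j}\binom{j-1/2}j=\binom{k-1/2}k\binom kj$ and the binomial
theorem.

The form of the linearization and the parity in $\xi$ follow from the same count
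of factors and derivatives. To find $Q$, treat $q$ and $\bar q$ as independent
and substitute $q=c$, $\bar q=\bar c+\bar v$ in $g_n$. The part quadratic in
$\bar v$ is a combination of terms $D^a\bar v\,D^b\bar v$ with $a+b\equiv n$
modulo $2$, and its variational derivative is $c^2Q(|c|^2,D)\bar v$. Each such
term contributes $((-1)^a+(-1)^b)D^{a+b}\bar v$, which vanishes for odd $n$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:nf}}

\begin{proof}
Abbreviate $P(\xi)=P(1,\xi)$, $Q(\xi)=Q(1,\xi)$ and $w=\omega\bar p$. By Lemma
\ref{lem:structure}(i), both $P-(-\xi)^n$ and $Q$ have degree at most $n-2$. We
first show that
\begin{equation}\label{eq:expand}
 F_n(q_*+p)=P(D)p+Q(D)w+N_0(p)
\end{equation}
for a remainder $N_0$. Expand the left side in $p$. The term $F_n(q_*)$ lies in
$H^{\infty,1}$, because by Lemma \ref{lem:structure}(ii) it is a sum of terms
containing a derivative of $q_*$ or the factor $|q_*|^2-1$. By Lemma
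\ref{lem:structure}(i), the terms of degree at least two in $p$ are remainders.
So are the linear terms whose coefficient contains a derivative of $q_*$. What is
left is
\[
 P(|q_*|^2,D)p+\omega Q(|q_*|^2,D)\bar p,
\]
with the coefficients written on the left. Replacing $|q_*|^2$ by $1$ and
commuting $\omega$ with $Q(D)$ produces only remainders. This proves
\eqref{eq:expand}.

If $n$ is odd, then $Q=0$, and we take $\Phi=P$ and $R=S=0$.

Let $n$ be even. Then $P(D)$ and $Q(D)$ commute with complex conjugation, so
\[
 \omega\overline{F_n(q_*+p)}
 =P(D)w-[P(D),\omega]\bar p+\omega Q(D)(\bar\omega p)+\omega\overline{N_0(p)}.
\]
The commutator is a differential operator of order $n-1$ with coefficients in
$H^{\infty,1}$. Hence $[P(D),\omega]\bar p$ is the sum of a remainder and the
derivative of a remainder. Since $|\omega|^2-1$ and $\omega_x$ lie in
$H^{\infty,1}$, the difference $\omega Q(D)(\bar\omega p)-Q(D)p$ is a remainder.
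Thus
\begin{equation}\label{eq:conj}
 \omega\overline{F_n(q_*+p)}=P(D)w+Q(D)p-N_1(p)-\partial_xN_2(p)
\end{equation}
with remainders $N_1,N_2$. For any real multiplier $R$ we have
$\B(-iF_n)=-i(F_n-R(D)(\omega\overline{F_n}))$. Therefore \eqref{eq:expand} and
\eqref{eq:conj} give \eqref{eq:nf} with
\[
 \Phi=P-QR,\qquad S=Q-PR-\Phi R=Q-2PR+QR^2 .
\]
It remains to choose $R$. For large $|\xi|$, the equation $S=0$ has the real root
\[
 R_\infty=\frac{Q}{P+\sqrt{P^2-Q^2}},\qquad
 R_\infty=O(|\xi|^{-2}),\quad R_\infty'=O(|\xi|^{-3}).
\]
Take a real $\zeta\in C_c^\infty$ equal to $1$ on $[-1,1]$, and put
$R(\xi)=(1-\zeta(\xi/\kappa))R_\infty(\xi)$. Then \eqref{eq:symbols} holds for
large $\kappa$.
\end{proof}

\subsection{Conserved energies}

\begin{lemma}\label{lem:energy}
Let $q_*$ be a smooth front and $s\ge n$ an integer. There are real functionals
$\E_1,\dots,\E_s$ on $q_*+H^s$, continuous and bounded on bounded sets, with the
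following properties.
\begin{enumerate}[(i)]
\item $\|q\|_{L^\infty}+\|q_x\|_{H^{s-1}}\le K\bigl(\sum_{k\le s}|\E_k(q)|\bigr)$.
\item If $p\in C([0,T];H^{2s+1})$ and $q=q_*+p$ solves \eqref{eq:GPn}, then each
$\E_k(q(t))$ is constant.
\end{enumerate}
\end{lemma}

\begin{proof}
Consider a monomial of $g_{2k}$ with $\ell$ derivatives. By Lemma
\ref{lem:structure}(i), $\ell$ is even. If one factor carries more than $\ell/2$
derivatives, we move the excess to the other factors by integration by parts.
Afterwards no factor carries more than $\ell/2$. Lemma \ref{lem:structure}(ii)
determines the derivative-free part of $g_{2k}$ up to a constant. So, modulo
constants and total derivatives, $\Real g_{2k}$ equals
\[
 e_k=|\partial_x^kq|^2+\frac1{k+1}\binom{2k}k(\rho-1)^{k+1}+\tilde e_k .
\]
Here $\tilde e_1=0$, and each monomial of $\tilde e_k$ has between $2$ and
$2k-2$ derivatives, at most half of them on any one factor. In particular it has
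at least two differentiated factors. Hence $\E_k(q)=\int e_k\dd x$ is a
continuous polynomial in $p=q-q_*\in H^s$. By the first identity in
\eqref{eq:inv}, $\delta e_k/\delta\bar q=F_{2k}$.

(i) The energy $\E_1=\int|q_x|^2+(\rho-1)^2\dd x$ controls $\|q\|_{L^\infty}$,
because
\[
 \|\rho-1\|_{L^\infty}^2\le4\|q\|_{L^\infty}\|q_x\|_{L^2}\|\rho-1\|_{L^2}.
\]
Let $k\ge2$. In a monomial of $\tilde e_k$, the two factors of highest order have
orders between $1$ and $k-1$, and all others have order at most $k-2$. Estimating
the former in $L^2$ and the latter in $L^\infty$ gives
\[
 \bigl|\E_k(q)-\|\partial_x^kq\|_{L^2}^2\bigr|
 \le K\bigl(\E_1(q)+\|q_x\|_{H^{k-2}}\bigr).
\]
Now (i) follows by induction on $k$.

(ii) The equation gives $p\in C^1([0,T];H^s)$, and $F_{2k}(q)\in L^2$ by Lemma
\ref{lem:structure}(ii). Hence
\[
 \frac{\rm d}{{\rm d}t}\E_k(q)=2\int_\R\beta(q)\dd x,\qquad
 \beta(q)=\Imag\bigl(\overline{F_{2k}(q)}F_n(q)\bigr).
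\]
By \eqref{eq:inv} and mollification, $\int\beta(v)\dd x=0$ for all
$v\in C_c^{2s}$. Take a smooth $\eta$ with $\eta=1$ on $(-\infty,0]$ and $\eta=0$
on $[1,\infty)$, and put $\eta_L(x)=\eta(|x|-L)$ for $L\ge1$. Apply the last
identity to $v=\eta_Lq$ and to $v=\eta_L$. Since $\beta(1)=0$, subtraction gives
\[
 \int_{-L}^L\beta(q)\dd x
 =\int_{L\le|x|\le L+1}\beta(\eta_L)-\beta(\eta_Lq)\dd x .
\]
As $|x|\to\infty$ we have $|q|\to1$ and $\partial_x^jq\to0$ for $1\le j\le2s$. So
on each of the two unit intervals, $q$ is within $o(1)$ in $C^{2s}$ of a constant
of modulus one. Multiplication by such a constant does not change $\beta$.
Therefore the right side tends to zero as $L\to\infty$.
\end{proof}

\section{Well-posedness results}\label{sec:wp}

\subsection{Local well-posedness}

In this subsection $q_*$ is a smooth front and $s,s'$ satisfy \eqref{eq:range}.
Note that $s\ge n$. We apply Proposition \ref{prop:nf} with $\varepsilon$ so
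small that, by (W1) and (W2), the map $p\mapsto R(D)(\omega\bar p)$ has norm at
most $\frac12$ on each of the finitely many spaces $H^{\sigma,a}$ with
$2\sigma\in\{0,1,\dots,6s+4\}$ and $a\in\{-\frac12,0,1\}$. Then $\B$ is an
isomorphism of these spaces.

Let $U(t)=e^{-it\Phi(D)}$. If $p\in C([0,T];Z)$, then $F_n(q_*+p)$ and $G(p)$ lie
in $C([0,T];L^2)$. So by \eqref{eq:nf}, $q_*+p$ is a distributional solution of
\eqref{eq:GPn} with $p(0)=p_0$ if and only if
\begin{equation}\label{eq:mild}
 p=\Lambda p,\qquad
 (\Lambda p)(t)=\B^{-1}\Bigl(U(t)\B p_0-i\int_0^tU(t-t')G(p(t'))\dd t'\Bigr).
\end{equation}

Call a pair of integers $(\sigma,\sigma')$ \emph{admissible} if
$n-1\le\sigma'\le\sigma-n+1$. For such a pair define
\begin{align*}
 X_T&=C([0,T];H^\sigma\cap H^{\sigma',1})\cap L^2([0,T];H^{\sigma+\nu,-1/2}),\\
 Y_T&=L^2([0,T];H^{\sigma-\nu,1/2}\cap H^{\sigma',1}).
\end{align*}
We will use three pairs: $(s,s')$ for existence, $(2s+2,s')$ for regularity, and
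$(2n-2,n-1)$ for uniqueness.

\begin{lemma}[Linear estimates]\label{lem:linear}
Let $(\sigma,\sigma')$ be admissible, $u_0\in H^\sigma\cap H^{\sigma',1}$,
$f\in Y_T$, and $u(t)=U(t)u_0-i\int_0^tU(t-t')f(t')\dd t'$. If $T\le1$, then
$u\in X_T$ and
\begin{equation}\label{eq:lin}
 \|u\|_{X_T}\lesssim\|u_0\|_{H^\sigma\cap H^{\sigma',1}}+T^\gamma\|f\|_{Y_T}.
\end{equation}
For arbitrary $T$ and $0\le t\le T$,
\begin{equation}\label{eq:weight}
 \|u(t)\|_{\sigma',1}\lesssim\|u_0\|_{\sigma',1}
 +\int_0^t\|u(t')\|_{H^\sigma}+\|f(t')\|_{\sigma',1}\dd t'.
\end{equation}
\end{lemma}

\begin{proof}
See Appendix \ref{app:smoothing}.
\end{proof}

\begin{lemma}[Nonlinear estimates]\label{lem:nonlinear}
Let $(\sigma,\sigma')$ be admissible and $T\le1$. Then
\begin{align}
 \|G(p)\|_{\sigma-\nu,1/2}
 &\le K(\|p\|_{n-1,1})\,(1+\|p\|_{\sigma+\nu,-1/2}),\label{eq:G1}\\
 \|G(p)\|_{\sigma',1}
 &\le K(\|p\|_{W^{\sigma-1,\infty}})\,(1+\|p\|_{n-1,1}),\label{eq:G2}\\
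 \|G(p)-G(\tilde p)\|_{Y_T}
 &\le K(\|p\|_{X_T}+\|\tilde p\|_{X_T})\,\|p-\tilde p\|_{X_T}.\label{eq:G3}
\end{align}
\end{lemma}

\begin{proof}
Consider $\Pi=b\prod_{i=1}^k\partial_x^{l_i}f_i$ with $k\ge2$, $l_i\le n-2$ and
$b\in C_b^\infty$. For $\theta\ge0$ we have the product estimate
\[
 \|v_1\cdots v_k\|_{H^\theta}
 \lesssim\sum_i\|v_i\|_{H^\theta}\prod_{i'\ne i}\|v_{i'}\|_{H^1}.
\]
It follows from $\jb{\sum\xi_i}^\theta\lesssim\sum\jb{\xi_i}^\theta$, Young's
inequality and $\|\hat v\|_{L^1}\lesssim\|v\|_{H^1}$. Let $\chi$ be as in (W2),
and let $\psi\in C_c^\infty$ be real and equal to $1$ near the support of $\chi$.
In $\chi_j\Pi$ we may replace each $f_i$ by $\psi_jf_i$. Hence, uniformly in $j$,
\begin{equation}\label{eq:local}
 \|\chi_j\Pi\|_{H^\theta}\lesssim\sum_i\|\psi_jf_i\|_{H^{\theta+n-2}}
 \prod_{i'\ne i}\|\psi_jf_{i'}\|_{H^{n-1}}.
\end{equation}
We sum this over $j$ in two ways, using (W2) for both $\chi$ and $\psi$.

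First take $\theta=\sigma-\nu$, so that $\theta+n-2=\sigma+\nu$. Each factor with
$i'\ne i$ is $\lesssim\jb{j}^{-1}\|f_{i'}\|_{n-1,1}$, and there is at least one.
Multiplying by $\jb{j}^{1/2}$ and taking the $\ell^2$ norm gives
\begin{equation}\label{eq:M1}
 \|\Pi\|_{\sigma-\nu,1/2}\lesssim\sum_i\|f_i\|_{\sigma+\nu,-1/2}
 \prod_{i'\ne i}\|f_{i'}\|_{n-1,1}.
\end{equation}
Next take $\theta=\sigma'$. Both $\sigma'+n-2$ and $n-1$ are at most $\sigma-1$,
and $\|\psi_jf\|_{H^{\sigma-1}}\lesssim\|f\|_{W^{\sigma-1,\infty}}$. Keep one of
the $H^{n-1}$ norms in each term of \eqref{eq:local}, and bound the other factors
in this way. Multiplying by $\jb{j}$ and taking the $\ell^2$ norm gives
\begin{equation}\label{eq:M2}
 \|\Pi\|_{\sigma',1}\lesssim\sum_i\|f_i\|_{n-1,1}
 \prod_{i'\ne i}\|f_{i'}\|_{W^{\sigma-1,\infty}}.
\end{equation}

These bounds apply to the terms \eqref{eq:rem} with $k\ge2$, and also to those
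with $k=1$ if we count $b\in H^{\infty,1}$ as a factor. The terms with $k=0$ are
fixed functions in $H^{\infty,1}$. By (W1), $R(D)$ and $R(D)\partial_x$ are
bounded on every $H^{\theta,a}$, and
$\|S(D)(\omega\bar p)\|_{\theta,1}\lesssim\|p\|_{0,1}$ for every $\theta$. This
proves \eqref{eq:G1} and \eqref{eq:G2}.

For \eqref{eq:G3}, write the difference of two products as a sum of products with
one factor $p-\tilde p$ or its conjugate. Each term of \eqref{eq:M1} has exactly
one factor in $H^{\sigma+\nu,-1/2}$, which we measure in $L^2_t$. All other
factors in \eqref{eq:M1} and \eqref{eq:M2} are measured in $L^\infty_t$, using
$H^\sigma\subset W^{\sigma-1,\infty}$.
\end{proof}

\begin{theorem}[Local well-posedness]\label{thm:local}
For each $M\ge1$ there is $T=T(M)\in(0,1]$ such that \eqref{eq:mild} has a
solution $p\in C([0,T];Z)$ whenever $\|p_0\|_Z\le M$. On this ball, the map
$p_0\mapsto p$ is Lipschitz continuous. If also $p_0\in H^{2s+2}$, then
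$p\in C([0,T];H^{2s+1})$. On any time interval, a solution that is continuous
with values in $Z$ is determined by its initial value.
\end{theorem}

\begin{proof}
Use the pair $(s,s')$. Lemmas \ref{lem:linear} and \ref{lem:nonlinear} give
\begin{align}
 \|\Lambda p\|_{X_T}&\le C_0\|p_0\|_Z+T^\gamma K(\|p\|_{X_T}),\notag\\
 \|\Lambda p-\Lambda\tilde p\|_{X_T}
 &\le T^\gamma K(\|p\|_{X_T}+\|\tilde p\|_{X_T})\,\|p-\tilde p\|_{X_T}.
 \label{eq:contr}
\end{align}
For $T$ small in terms of $M$, the map $\Lambda$ sends the ball of radius $2C_0M$
in $X_T$ into itself and contracts distances by $\frac12$. Its fixed point is a
solution, and two such solutions satisfy
$\|p-\tilde p\|_{X_T}\le2C_0\|p_0-\tilde p_0\|_Z$.

Let $p_0\in H^{2s+2}$, and let $X_T'$ be the space of the pair $(2s+2,s')$. Apply
\eqref{eq:lin} and \eqref{eq:G1} with this pair, and \eqref{eq:G2} with the pair
$(s,s')$. On the ball above, this gives
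\[
 \|\Lambda p\|_{X_T'}\le C\|p_0\|_{H^{2s+2}\cap H^{s',1}}
 +T^\gamma K(2C_0M)\,(1+\|p\|_{X_T'}).
\]
Decrease $T$, still depending only on $M$, so that $T^\gamma K(2C_0M)\le\frac12$.
Then the iterates $\Lambda^j0$ are bounded in $X_T'$. They converge in $X_T$, and
hence in $C([0,T];H^{2s+1})$ by interpolation.

Finally, $2n-2+\nu=\frac52n-3\le s$. So $C([0,T];Z)$ embeds in the space $X_T$ of
the pair $(2n-2,n-1)$, uniformly for $T\le1$. Estimate \eqref{eq:contr} for this
pair shows that two solutions that agree at one time agree for a short time
afterwards. By continuity they agree at all later times.
\end{proof}

\subsection{Global well-posedness}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We consider $t\ge0$. For negative times, replace $F_n,\Phi,G$ by their negatives.

\emph{Reduction to a smooth front.}
The function $q_*$ is bounded, since $|q_*|^2-1\in H^1$. Put
$\tilde q=e^{-D^2}q_*$. Then $\tilde q$ is bounded, and (W1) gives
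\[
 \tilde q_x=e^{-D^2}(q_*)_x\in H^{\infty,1},\qquad
 q_*-\tilde q=\frac{1-e^{-D^2}}{iD}\,(q_*)_x\in H^{s,1}\subset Z .
\]
Hence $|\tilde q|^2-1$ lies in $H^{0,1}$, and its derivative lies in
$H^{\infty,1}$. So $\tilde q$ is a smooth front, and all these norms are bounded
in terms of $E^{s,1}(q_*)$. Replacing $q_*$ by $\tilde q$ shifts $p$ by a fixed
element of $Z$, which does not affect (i)--(iv). We may therefore assume that
$q_*$ is a smooth front.

\emph{The uniform bound.}
Theorem \ref{thm:local} gives a unique maximal solution $p\in C([0,T^*);Z)$, and
$T^*=\infty$ unless $\|p(t)\|_Z$ is unbounded on a bounded interval. For data in
$C_c^\infty$, the energies $\E_1,\dots,\E_s$ are conserved on the local existence
interval, by Theorem \ref{thm:local} and Lemma \ref{lem:energy}(ii). Such data
are dense in $Z$, so by continuous dependence the same holds for all data.
Iterating, the energies of $q_*+p$ are constant on $[0,T^*)$. Lemma
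\ref{lem:energy}(i) now gives
\begin{equation}\label{eq:uniform}
 \|p(t)\|_{L^\infty}+\|p_x(t)\|_{H^{s-1}}\le C\qquad\text{for }0\le t<T^*.
\end{equation}

\emph{The weighted bound.}
By \eqref{eq:uniform}, $\|p\|_{W^{s-1,\infty}}\le C$ and
$\|p\|_{H^s}\le C(1+\|p\|_{s',1})$. So \eqref{eq:G2} gives
$\|G(p)\|_{s',1}\le C(1+\|p\|_{s',1})$. Applying \eqref{eq:weight} to $u=\B p$,
we obtain
\[
 \|p(t)\|_{s',1}\le C+C\int_0^t1+\|p(t')\|_{s',1}\dd t'.
\]
By Gr\"onwall's inequality, $\|p(t)\|_{s',1}\le Ce^{Ct}$, and hence
$\|p(t)\|_Z\le Ce^{Ct}$. Thus $T^*=\infty$, which proves (i) and (iv).

\emph{Conclusion.}
By (iv), solutions that start in a bounded subset of $Z$ stay in a common ball on
$[0,T]$. Finitely many applications of the Lipschitz bound in Theorem
\ref{thm:local} give (iii).

For (ii) it suffices that the right side of \eqref{eq:expand} is a continuous map
from $Z$ to $H^{s-n}\cap H^{s'-n,1}$. For the linear terms this follows from (W1)
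and (W2). The remainder $N_0$ is continuous into $H^{s',1}$ by \eqref{eq:M2}, and
into $H^{s-n+2}$ because that space is an algebra.
\end{proof}

\appendix
\section{Linear estimates}\label{app}

\subsection{Weighted Sobolev spaces}\label{app:spaces}

We have $\|\jb{x}^au\|_{L^2}=\|\hat u\|_{H^a}$. Multiplication by a function in
$C_b^1$ is bounded on $H^1$, hence on $H^a$ for $|a|\le1$ by duality and
interpolation. Applied to $\jb{\xi}^{-k}\mu$, this gives (W1).

For an integer $\sigma\ge0$, (W1) and the identity
$\jb{D}^\sigma=\jb{D}^\sigma(1+iD)^{-\sigma}(1+\partial_x)^\sigma$ show that
$\|u\|_{\sigma,a}\approx\sum_{l\le\sigma}\|\jb{x}^a\partial_x^lu\|_{L^2}$. In
this case (W2) is immediate. For fixed $a$, the spaces $H^{\sigma,a}$ form a
complex interpolation scale, since by (W1) the operator $\jb{D}^{i\tau}$ has norm
$O(\jb{\tau})$ on $H^{0,a}$. The general case of (W2) follows by interpolating
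the map $u\mapsto(\chi_ju)_j$ and its left inverse
$(u_j)_j\mapsto\sum_j\chi_ju_j/\sum_j\chi_j^2$.

\subsection{The local smoothing estimate}\label{app:smoothing}

\begin{proof}[Proof of Lemma \ref{lem:linear}]
Let $T\le1$ and $A=\jb{x}^{-1/2}\jb{D}^\nu$.

\emph{The resolvent bound.}
For $z=\tau+i/T$ with $\tau\in\R$, put
\[
 \mu(\xi)=\jb{\xi}^\nu|\Phi(\xi)-z|^{-1/2},\qquad \alpha=2+\tfrac2n .
\]
Then $\nu\alpha\le n-1$. So by \eqref{eq:symbols}, outside a fixed bounded
interval $\Phi$ is monotone on each half-line and
$\jb{\xi}^{\nu\alpha}\lesssim|\Phi'(\xi)|$. We substitute $y=\Phi(\xi)$ there,
and use $|\Phi-z|\ge1/T$ on the bounded interval. This gives
\[
 \|\mu\|_{L^\alpha}^\alpha\lesssim T^{1+1/n}
 +\int_\R\frac{{\rm d}y}{|y-z|^{1+1/n}}\lesssim T^{1/n},
 \qquad\text{that is,}\qquad\|\mu\|_{L^\alpha}\lesssim T^\gamma .
\]
Since $\alpha>2$, we have $\jb{x}^{-1/2}\in L^\alpha$. Define $b$ by
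$\frac1b=\frac12-\frac1\alpha$, with dual exponent $b'$. The H\"older and
Hausdorff--Young inequalities give
\[
 \|\jb{x}^{-1/2}\mu(D)v\|_{L^2}\lesssim\|\mu(D)v\|_{L^b}
 \lesssim\|\mu\hat v\|_{L^{b'}}\le\|\mu\|_{L^\alpha}\|v\|_{L^2}.
\]
The operator $A(\Phi(D)-z)^{-1}A^*$ is the product of $\jb{x}^{-1/2}\mu(D)$, a
unitary Fourier multiplier, and the adjoint of $\jb{x}^{-1/2}\mu(D)$. Hence,
uniformly in $\tau$,
\begin{equation}\label{eq:res}
 \|A(\Phi(D)-z)^{-1}A^*\|_{L^2\to L^2}\lesssim T^{2\gamma}.
\end{equation}

\emph{Smoothing.}
Write $\|\cdot\|$ for the norm of $L^2([0,T]\times\R)$ and $(\cdot,\cdot)$ for
the inner product of $L^2(\R)$. Let $\varphi\in C_c^\infty((0,T)\times\R)$ and
$v(t)=\int_0^tU(t-t')A^*\varphi(t')\dd t'$ for $t\ge0$. Then
\[
 \int_0^\infty e^{izt}Av(t)\dd t
 =-iA(\Phi(D)-z)^{-1}A^*\int_0^\infty e^{izt}\varphi(t)\dd t .
\]
Plancherel's theorem in $\tau$ and \eqref{eq:res} yield
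$\|Av\|\lesssim T^{2\gamma}\|\varphi\|$, because $e^{-t/T}\approx1$ on $[0,T]$.
Since $\Phi$ is real, for $t\le T$ we also have
\[
 \|v(t)\|_{L^2}^2=2\Real\int_0^t(\varphi,Av)\dd t'\lesssim T^{2\gamma}\|\varphi\|^2 .
\]
Finally, $\int_0^T(AU(t)v_0,\varphi(t))\dd t=(U(T)v_0,v(T))$, so duality gives
$\|AU(t)v_0\|\lesssim T^\gamma\|v_0\|_{L^2}$. By density these bounds hold for
all $\varphi\in L^2([0,T]\times\R)$ and $v_0\in L^2$, and $v\in C([0,T];L^2)$.

Choose $v_0=\jb{D}^\sigma u_0$ and $\varphi=-i\jb{x}^{1/2}\jb{D}^{\sigma-\nu}f$.
Then $\jb{D}^\sigma u=U(t)v_0+v$. So $u\in C([0,T];H^\sigma)$ and
\begin{equation}\label{eq:smooth}
 \|u\|_{L^\infty_tH^\sigma}+\|u\|_{L^2_tH^{\sigma+\nu,-1/2}}
 \lesssim\|u_0\|_{H^\sigma}+T^\gamma\|f\|_{L^2_tH^{\sigma-\nu,1/2}}.
\end{equation}

\emph{The weight.}
Now let $T$ be arbitrary. Applying \eqref{eq:smooth} on consecutive intervals
gives $u\in C([0,T];H^\sigma)$. Put $u_1=\jb{D}^{\sigma'}u$ and
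$f_1=\jb{D}^{\sigma'}f$, so that $i\partial_t\hat u_1=\Phi\hat u_1+\hat f_1$. On
bounded sets of $\xi$ we may differentiate this equation in $\xi$. Solving the
differentiated equation, we find
\[
 xu_1(t)=U(t)(xu_1(0))
 -i\int_0^tU(t-t')\bigl(xf_1+i\Phi'(D)u_1\bigr)(t')\dd t'.
\]
Here $\|\Phi'(D)u_1\|_{L^2}\lesssim\|u\|_{H^\sigma}$, because
$\sigma'+n-1\le\sigma$. As $U(t)$ is unitary, this formula and Duhamel's formula
for $u_1$ give $u\in C([0,T];H^{\sigma',1})$ and \eqref{eq:weight}. For $T\le1$,
\eqref{eq:smooth} and \eqref{eq:weight} imply \eqref{eq:lin}, since
$T^{1/2}\le T^\gamma$.
\end{proof}

\end{document}
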